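# Exact dynamic scaling of curved rolls in the two dimensional Swift–Hohenberg equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** The relaxation of defect-free rolls in the noiseless Swift–Hohenberg equation is determined rigorously on the infinite plane for $0<\epsilon\le 1/4$. The initial distortion must be small on each length scale, but it need not be localized or even bounded. The pattern converges uniformly to rolls displaced by an exact solution of a scale invariant nonlinear equation. Lengths along the rolls grow as $t^{1/4}$ for all time, with no crossover to $t^{1/2}$, and the nonlinear terms survive in the limit. For a class of quasi-ordered random states, dynamic scaling of the structure factor is proved. The exponent is $1/4$ for the angular width of the peak and $1/2$ for its radial width.

## I. Introduction

Convective rolls in a wide layer straighten slowly, because a gradual rotation of the pattern costs very little energy. The standard model of this process is the Swift–Hohenberg (SH) equation. In the absence of noise it reads

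$$\partial_t\psi=\epsilon\psi-(1+\nabla^2)^2\psi-\psi^3,\qquad r=(x,y)\in\mathbb R^2. \tag{1}$$

It is the gradient flow of $\int[\frac12((1+\nabla^2)\psi)^2-\frac\epsilon2\psi^2+\frac14\psi^4]\,dr$.

Elder, Viñals and Grant [1] described the ordering of rolls by a scaling law for the circularly averaged structure factor,

$$S(k,t)=t^{\zeta}f\big((k-k_0)t^{\zeta}\big), \tag{2}$$

where $k_0$ is the roll wavenumber. Their main analytic result is a formal equation of motion, linear in the curvature $\kappa$ and the displacement $h$ of the rolls:

$$\text{normal velocity}=b_1\kappa+b_2\kappa_{ss}+b_3h_{nn}. \tag{3}$$

Here $s$ runs along the rolls and $n$ across them. From Eq. (3) they inferred $\zeta=1/4$ at intermediate times. They also predicted a crossover of the curvature exponent to $1/2$, near $t=10^6$ for $\epsilon=1/4$.

Later simulations showed that a quench from a disordered state is strongly affected by defects [2,3]. Rigorous work has concerned patterns without defects. Mielke [4] determined the spectral stability of rolls for sufficiently small $\epsilon$, and Uecker [5] proved stability against localized perturbations inside the stable band. The energy minimizing roll, however, lies on the zigzag boundary of that band, where transverse diffusion vanishes [6]. The closest result to the present one is due to Chowdhary, Haberle and Wu [7], who proved that small localized perturbations of this roll decay as $t^{-3/4}$.

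Localized perturbations cannot describe a pattern that is curved everywhere, and they have no effect on a structure factor. Theories for nonlocalized perturbations have been developed for diffusively stable wave trains in one dimension [8–10], but diffusive stability is exactly what fails here.

This paper treats nonlocalized distortions on the zigzag boundary, for which the nonlinear terms are marginal. Section II proves the required stability of straight rolls for all $0<\epsilon\le1/4$, which includes the value used in Ref. [1]. Section III derives the equation that replaces Eq. (3) and states the main theorem, which is proved in Section IV. The scaling laws are obtained in Section V and discussed in the final section.

Throughout, $\|\cdot\|$ is the supremum norm, $\langle\cdot\rangle$ is the mean over a period, and $\mathbb E$ is an expectation. The positive constants $c$ and $C$ may depend on $\epsilon$.

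## II. Straight Rolls

Let $M=1+\partial_x^2$, and let $n$ always be odd. Minimize the energy density $I=\langle\frac12(Mp)^2-\frac\epsilon2p^2+\frac14p^4\rangle$ over

$$p(x)=\sum_{n\ge1}a_n\cos nkx,\qquad 8/9\le k^2\le10/9 .$$

A minimizer exists by the direct method. It solves $M^2p-\epsilon p+p^3=0$, so $I=-\langle p^4\rangle/4$ and $\langle p^2\rangle^2\le\langle p^4\rangle\le\epsilon\langle p^2\rangle$. A single cosine with $k=1$ gives $I\le-\epsilon^2/6$. Therefore

$$\langle p^4\rangle\le\epsilon^2,\qquad 2\epsilon/3\le\langle p^2\rangle\le\epsilon .$$

Put $m_n=n^2k^2-1$ and $\rho_n=a_n/a_1$. For $n\ge3$ we have $m_n\ge7n^2/9$ and $(m_n^2-\epsilon)a_n=-2\langle p^3\cos nkx\rangle$. Hölder's inequality gives $|a_n|\le1.6\,\epsilon^{3/2}/m_n^2$, and hence

$$1.33\,\epsilon\le a_1^2\le2\epsilon,\qquad|\rho_n|\le1.4\,\epsilon/m_n^2 .$$

At fixed $a_n$,

$$\frac{\partial I}{\partial(k^2)}=\frac{a_1^2}{2}\Big(k^2-1+\sum_{n\ge3}n^2m_n\rho_n^2\Big).$$

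Since $\sum_{n\ge3}n^{-4}<0.0147$, the last sum lies in $[0,\epsilon^2/16]$. The minimizing wavenumber $k_0$ is therefore interior, the number $\mu=1-k_0^2$ lies in $[0,\epsilon^2/16]$, and

$$\sum_{n\ge1}n^2m_na_n^2=0,\qquad\text{that is,}\qquad\langle p''^2\rangle=\langle p'^2\rangle. \tag{4}$$

For the SH equation, the formula of Ref. [1] reduces to $b_1=2(\langle p''^2\rangle/\langle p'^2\rangle-1)$. Thus $b_1$ vanishes exactly, although $p$ is not sinusoidal. This is the observation of Pomeau and Manneville [6].

We now have $m_n\ge0.88\,n^2$ for $n\ge3$, so that

$$\sum_{n\ge3}|\rho_n|\le0.007,\qquad\sum_{n\ge3}n^4\rho_n^2\le0.0031,\qquad\|p\|^2\le2.03\,\epsilon. \tag{5}$$

The linearization of Eq. (1) about $p$ decomposes into the operators $-H(\xi)$, where

$$H(\xi)=\big(1+(\partial_x+i\sigma)^2-q^2\big)^2-\epsilon+3p^2,\qquad\xi=(\sigma,q),\quad|\sigma|\le k_0 .$$

They act on functions with $v(x+\pi/k_0)=-v(x)$.

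**Proposition 1.** *For $0<\epsilon\le1/4$ one has $H(\xi)\ge c\min(1,\sigma^2+q^4)$, and the kernel of $H(0)$ is spanned by $p'$.*

*Proof.* By symmetry take $\sigma\ge0$. Write $v=\sum v_ne^{ink_0x}$, with $n$ of both signs, and put

$$s_n=2nk_0\sigma+\sigma^2+q^2,\qquad d_n=m_n+s_n .$$

With $\|\cdot\|_2$ the root mean square, the quadratic form of $H(\xi)$ is

$$\mathcal Q=\sum d_n^2|v_n|^2+3\|pv\|_2^2-\epsilon\|v\|_2^2 .$$

We use the inequality $\|f+g\|_2^2\ge\vartheta\|f\|_2^2-\frac{\vartheta}{1-\vartheta}\|g\|_2^2$, valid for $0<\vartheta<1$.

Suppose first that $d_1^2\ge9\epsilon$. For $|n|\ge3$ we have $d_n\ge4k_0^2-1$, so $d_n^2\ge9\epsilon$ for every $n\ne-1$. Separate the mode $n=-1$ from the rest $\tilde v$ and take $\vartheta=5/9$. This gives

$$\mathcal Q\ge(\tfrac{10}9-1)\epsilon|v_{-1}|^2+(9-1-7.62)\epsilon\|\tilde v\|_2^2\ge\tfrac\epsilon9\|v\|_2^2 .$$

Suppose next that $d_1^2<9\epsilon$. Then $0\le s_1\le1.51$ and $|s_1-2\mu|\le3\sqrt\epsilon$. The Fourier coefficients of $p'$ are proportional to $\pi_n=n\rho_{|n|}$. Write $v_n=z\pi_n+g_n$ with $g_1=g_{-1}=\gamma$, so that $g=2\gamma\cos k_0x+h$, where $h$ contains the modes $|n|\ge3$. Using $H(0)p'=0$, and $\sum m_ns_n\pi_n^2=0$ from Eq. (4), we find

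$$\mathcal Q=\sum_n\Big[s_n^2\pi_n^2|z|^2+2s_n(d_n+m_n)\pi_n\,\mathrm{Re}(\bar zg_n)+d_n^2|g_n|^2\Big]+3\|pg\|_2^2-\epsilon\|g\|_2^2 .$$

By Eq. (5), $\|p\cos k_0x\|_2^2\ge0.49\,\epsilon$. With $\vartheta=2/3$, the last two terms together are at least $1.92\,\epsilon|\gamma|^2-13.2\,\epsilon\|h\|_2^2$.

The terms $n=\pm1$ equal

$$|s_{\pm1}z\pm(s_{\pm1}-2\mu)\gamma|^2+(2\mu s_{\pm1}-3\mu^2)|\gamma|^2 .$$

Here $s_1+s_{-1}\ge0$ and $6\mu^2\le0.01\,\epsilon$. Minimizing over $\gamma$ shows that

$$|s_1z+(s_1-2\mu)\gamma|^2+1.9\,\epsilon|\gamma|^2\ge\tfrac{1.9}{10.9}s_1^2|z|^2\ge0.174\,s_1^2|z|^2 .$$

For $|n|\ge3$ we have $|s_n|\le|n|s_1$, and so $d_n\ge0.42\,m_n\ge3.3$. Use $\frac23d_n^2|g_n|^2$ to complete the square. The $n$th term, minus $13.2\,\epsilon|g_n|^2$, is then at least $-18s_n^2\pi_n^2|z|^2+0.3|g_n|^2$. By Eq. (5), these losses add up to at most $0.112\,s_1^2|z|^2$. Altogether

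$$\mathcal Q\ge0.06\,s_1^2|z|^2+0.01\,\epsilon|\gamma|^2+0.3\|h\|_2^2 .$$

Since $s_1^2\ge\sigma^2+q^4$, both claims follow. ∎

The restriction on $\epsilon$ enters the rest of the paper only through Eq. (4) and Proposition 1.

## III. Motion of Curved Rolls

Let $u(r,t)$ be the displacement of the rolls, and write $\psi=\Phi(\theta,r,t)$ with $\theta=x-u$. Give $u$ and $\partial=\partial_\theta$ weight 0, and give $\partial_y$, $\partial_x$, $\partial_t$ weights 1, 2, 4. The derivative $\partial^\alpha=\partial_x^{\alpha_1}\partial_y^{\alpha_2}$ then has weight $[\alpha]=2\alpha_1+\alpha_2$. Define

$$E=u_x-\tfrac12u_y^2,\qquad\kappa=u_{yy},\qquad\mathcal D=\partial_x-u_y\partial_y .$$

The Laplacian acts on $\Phi$ exactly as $\partial^2+\Delta_2+\Delta_4$, where

$$\Delta_2=-2E\partial^2-\kappa\partial+2\partial\mathcal D+\partial_y^2,\qquad\Delta_4=(\partial_x-u_x\partial)^2 .$$

With $M=1+\partial^2$, Eq. (1) is satisfied if

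$$u_t\,\partial\Phi-\Phi_t=\mathcal G(\Phi)\equiv(M+\Delta_2+\Delta_4)^2\Phi-\epsilon\Phi+\Phi^3. \tag{6}$$

We solve Eq. (6) through weight 4 with $\Phi=p+V_2+V_4$, where $V_j$ has weight $j$ and $\langle p'V_j\rangle=0$. Write $H_0=H(0)$. At weight 2 we obtain

$$V_2=EY_1+\kappa Y_2,\qquad H_0Y_1=4Mp'',\qquad H_0Y_2=2Mp' .$$

The first equation is solvable by parity and the second by Eq. (4). The function $Y_1$ is even and $Y_2$ is odd. At weight 4,

$$u_tp'=H_0V_4+2M\Delta_4p+\Delta_2^2p+2M\Delta_2V_2+3pV_2^2. \tag{7}$$

Multiply by $p'$ and average over $\theta$, so that only odd terms contribute. Put $J=\mathcal DE-E\kappa=E_x-(u_yE)_y$. The term with $\Delta_4$ drops out by Eq. (4). The odd part of $\Delta_2^2p$ is $-4Jp'''-\kappa_{yy}p'$, which contributes $(4J-\kappa_{yy})\langle p'^2\rangle$. The last two terms contribute

$$4\,\mathcal DE\,\langle Y_1'Mp'\rangle+2\kappa_{yy}\langle Y_2Mp'\rangle+E\kappa\big[6\langle pp'Y_1Y_2\rangle-4\langle Y_2''Mp'\rangle-2\langle Y_1'Mp'\rangle\big].$$

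Differentiating the equation for $Y_1$ gives $H_0Y_1'+6pp'Y_1=4Mp'''$. Pairing this with $Y_2$ shows that the square bracket equals $-4\langle Y_1'Mp'\rangle$, which is $\langle Y_1H_0Y_1\rangle$. The solvability condition is therefore

$$\boxed{\;u_t=B\big[E_x-(u_yE)_y\big]-Ku_{yyyy}\;} \tag{8}$$

with

$$B=4-\frac{\langle Y_1H_0Y_1\rangle}{\langle p'^2\rangle},\qquad K=1-\frac{\langle Y_2H_0Y_2\rangle}{\langle p'^2\rangle}.$$

With this expression substituted for $u_t$, Eq. (7) defines $V_4$ as a polynomial in the derivatives of $u$. We abbreviate Eq. (8) as $u_t=-\Lambda u+N(u)$, where

$$\Lambda=-B\partial_x^2+K\partial_y^4,\qquad N(u)=-\tfrac B2\,\partial_x(u_y^2)-B\,\partial_y(u_yE). \tag{9}$$

To see that $B$ and $K$ are positive, choose $\xi_0<k_0/2$ so small that the lowest eigenvalue $\lambda(\xi)$ of $H(\xi)$ is simple for $|\xi|\le2\xi_0$. Normalize its eigenfunction $\varphi(\theta,\xi)$ by $\langle p'\varphi\rangle=\langle p'^2\rangle$. Both $\lambda$ and $\varphi$ are analytic in $(\sigma,q^2)$.

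Let $V^{\rm lin}$ be the part of $V_2+V_4$ that is linear in $u$, and let $D=-i\nabla$. The linear part of Eq. (6) is $(\partial_t+H(D))(p'u-V^{\rm lin})=0$. Solving this weight by weight is the recursion that determines the Taylor coefficients of $\lambda$ and $\varphi$. Hence, as symbols,

$$\lambda(D)u=\Lambda u+(\text{weight}\ge6),\qquad\varphi(\theta,D)u=p'u-V^{\rm lin}+(\text{weight}\ge6). \tag{10}$$

Proposition 1 now gives $B,K>0$.

Equation (8) is invariant under $u\mapsto u(L^2x,Ly,L^4t)$, with no change of amplitude. A seminorm with the same invariance is

$$\|u\|_Z=\sup_{t>0}\big(t^{1/2}\|\partial_xe^{-t\Lambda}u\|+t^{1/4}\|\partial_ye^{-t\Lambda}u\|\big).$$

It measures the largest displacement carried by a single length scale. It is at most $C\|u\|$, and it is also finite for unbounded functions such as $\log(1+x^2+y^4)$.

Solutions of Eq. (8) are constructed by the usual fixed point method in scale invariant norms [11]. Put

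$$|U|_\beta=\sup_{t>0}\sum_{1\le[\alpha]\le3}t^{\beta+[\alpha]/4}\|\partial^\alpha U(t)\|,\qquad\mathcal N(U)=\int_0^te^{-(t-s)\Lambda}N(U(s))\,ds .$$

**Lemma 1.** *(a) If $|U|_0,|\tilde U|_0\le\eta\le1$ and $0\le\beta<1/4$, then*

$$\sup_tt^\beta\|\mathcal N(U)-\mathcal N(\tilde U)\|+|\mathcal N(U)-\mathcal N(\tilde U)|_\beta\le C_\beta\,\eta\,|U-\tilde U|_\beta. \tag{11}$$

*For every tempered distribution $U_0$ with small $\|U_0\|_Z$, the equation $U=e^{-t\Lambda}U_0+\mathcal N(U)$ has a unique solution with small $|U|_0$, and $|U|_0\le C\|U_0\|_Z$.*

*(b) Take two sequences $U_0^j,\tilde U_0^j$ of such data, possibly random. Suppose that $\partial^\alpha e^{-t\Lambda}(U_0^j-\tilde U_0^j)\to0$ in probability at each $(r,t)$, for $1\le[\alpha]\le3$. Then the same holds for $\partial^\alpha(U^j-\tilde U^j)$ and for $\mathcal N(U^j)-\mathcal N(\tilde U^j)$.*

*Proof.* The kernel of $\partial^\alpha e^{-t\Lambda}$ has $L^1$ norm $Ct^{-[\alpha]/4}$. For $s<t/2$, move the outer derivatives in Eq. (9) onto the kernel. For $0\le[\alpha]\le3$, the derivative $\partial^\alpha(\mathcal N(U)-\mathcal N(\tilde U))$ is then bounded by $C\eta|U-\tilde U|_\beta$ times

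$$t^{-[\alpha]/4}\int_0^{t/2}\big(t^{-1/2}s^{-1/2-\beta}+t^{-1/4}s^{-3/4-\beta}\big)ds+t^{-1-\beta}\int_{t/2}^t(t-s)^{-[\alpha]/4}ds .$$

This equals $C_\beta t^{-\beta-[\alpha]/4}$, which proves Eq. (11). Picard iteration gives the rest of (a). Statement (b) holds for each iterate by dominated convergence, and the iterates converge uniformly in $j$. ∎

The main result is that Eq. (8) governs the SH equation for all time. From here on $\tau=1+t$.

**Theorem 1.** *Let $0<\epsilon\le1/4$ and $0<\beta<1/4$. There are $\delta_0,C>0$ with the following property. Suppose that $\psi(r,0)=p(x-u_0(r))+w_0(r)$, with $w_0$ uniformly continuous and*

$$\|u_0\|_Z+\|\nabla u_0\|+\|w_0\|\le\delta\le\delta_0 .$$

*Then the solution of Eq. (1) exists for all $t\ge0$, and the following hold.*

*(a) There is a displacement $u(r,t)$, smooth in $r$, such that*

$$\|\psi-p(x-u)\|\le C\delta\tau^{-1/2},\qquad\|\partial^\alpha u\|\le C\delta\tau^{-[\alpha]/4}\quad(1\le[\alpha]\le5).$$

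*(b) There is a function $g$ with $\|g\|\le C\delta$ such that the exact solution $U$ of Eq. (8) with datum $u_0+g$ satisfies*

$$\|\psi-p(x-U)\|\le C\delta\tau^{-\beta}.$$

Taking $u_0=0$ gives $\|\psi(t)-p\|\le C\|w_0\|$ for all $t$. Rolls on the zigzag boundary are thus stable against small bounded perturbations, with no localization.

The form of Eq. (8) is not new. It is the gradient flow of the smectic energy $\frac12\int(BE^2+K\kappa^2)$ [12], and it is the small angle limit of the formal phase dynamics of Cross and Newell [13]. Its linear part is Eq. (3) with $b_1=0$, apart from the corrections to $b_2=-1$ and $b_3=4$ due to $Y_1$ and $Y_2$. What is new is its validity uniformly in space and time. The proof borrows the use of a modulated phase and of pure supremum norm estimates from Refs. [8–10].

## IV. Control of the Remainder

This section proves Theorem 1. The displacement is defined by an evolution equation chosen so that the remainder is exponentially damped.

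*The decomposition.* Let $\chi(\xi)$ be smooth and even, with $0\le\chi\le1$, equal to 1 near the origin and supported in $|\xi|\le\xi_0$. Call a function band limited if its spectrum lies in this disc. On such functions $\lambda(D)$ and $\varphi(\theta,D)$ act by convolution with real Schwartz kernels. For band limited $u$, define

$$V_6=p'u-V^{\rm lin}-\varphi(\theta,D)u,\qquad\Phi[u]=p+V_2+V_4+V_6,\qquad P(u)=-\lambda(D)u+\chi(D)N(u).$$

By Eq. (10) and Taylor's formula, $V_6$ and $(\lambda(D)-\Lambda)u$ are sums of Schwartz kernels convolved with derivatives of $u$ of weight 6. The kernel of $\chi(D)$ is even and has integral 1, so

$$\|(1-\chi(D))f\|\le C(\|f_x\|+\|f_{yy}\|). \tag{12}$$

Let $\Phi'[u]$ be the derivative of $\Phi$ with respect to $u$, and put $\mathcal E[u]h=h\,\partial\Phi[u]-\Phi'[u]h$. The time derivative of $\Phi[u](x-u,r)$ is then $-\mathcal E[u]u_t$, and $\mathcal E[0]=\varphi(\theta,D)$.

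Let $\mathcal K(\theta,r)$ be the kernel of $\chi(D)\varphi(\theta,D)$, and set

$$\Pi_uw(r)=\int\mathcal K\big(x'-u(r'),\,r'-r\big)\,w(r')\,dr',$$

$$\mathcal L_uw=\big[(1+\nabla^2)^2-\epsilon+3p(x-u)^2\big]w+\big[\varphi(\theta,D)\Pi_uw\big]_{\theta=x-u}.$$

The function $\Pi_uw$ is band limited. Substitution shows that $\psi=\Phi[u](x-u,r)+w$ solves Eq. (1) if

$$u_t=P(u)-\Pi_uw,\qquad w_t+\mathcal L_uw=F, \tag{13}$$

where, at $\theta=x-u$,

$$F=\mathcal R-3(\Phi^2-p^2)w-3\Phi w^2-w^3-(\mathcal E[u]-\mathcal E[0])\Pi_uw,$$

$$\mathcal R=\mathcal E[u]P(u)-\mathcal G(\Phi[u]).$$

Take $u(0)=\chi(D)u_0$. Since $\|u(0)-u_0\|\le C\|\nabla u_0\|$, the initial remainder satisfies $\|w(0)\|\le C\delta$.

System (13) is semilinear, with locally Lipschitz nonlinearity, for bounded band limited $u-u(0)$ and bounded uniformly continuous $w$. It has a unique local solution, which continues as long as

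$$\eta(T)=\sup_{t\le T}\Big[\tau^{11/8}\|w\|+\sum_{1\le[\alpha]\le6}\tau^{\min([\alpha]/4,\;11/8)}\|\partial^\alpha u\|\Big]$$

stays finite. Derivatives of higher weight are $O(\eta\tau^{-11/8})$ by Bernstein's inequality. We show that $\eta\le1$ implies $\eta\le C(\delta+\eta^2)$.

*The source term.* The residual $\mathcal R$ is a finite sum of terms, each homogeneous in $u$. It has no constant part. Its linear part is $(H(D)-\lambda(D))\varphi(\theta,D)u$, which is zero. By Eqs. (10) and (12), $P(u)$ agrees with the right side of Eq. (8) up to terms of weight at least 6. The terms of $\mathcal R$ of weight 2 and 4 therefore cancel, by Section III, and odd weights do not occur.

Every remaining term is at least quadratic and has total weight at least 6. Such a term either has a factor of weight at least 6, or it decays as $\tau^{-3/2}$ or faster. Each of the other terms of $F$ contains $w$ and a further factor of size $O(\eta)$. Hence

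$$\|F\|\le C\eta^2\tau^{-11/8}. \tag{14}$$

**Lemma 2.** *For any constant $\bar u$, any point $r_0$ and any bounded $f$,*

$$|e^{-t\mathcal L_{\bar u}}f(r_0)|\le Ce^{-ct}\sup_r\frac{|f(r)|}{1+|r-r_0|}.$$

*Proof.* By translation take $\bar u=0$. For a Bloch wave,

$$\Pi_0\big(e^{i\xi\cdot r}v(x)\big)=\chi(\xi)\langle\bar\varphi v\rangle e^{i\xi\cdot r}.$$

Thus $\mathcal L_0$ acts on $v$ as $H(\xi)v+\chi(\xi)\varphi\langle\bar\varphi v\rangle$. The added term raises the lowest eigenvalue by $\chi\langle|\varphi|^2\rangle$ and leaves the others unchanged. By Proposition 1, $\mathcal L_0\ge c$ on $L^2(\mathbb R^2)$. Its quadratic form therefore controls the $H^2$ norm.

Let $m=(1+\gamma^2|r-r_0|^2)^{-2}$. Conjugation by $m$ changes the form by at most $C\gamma\|f\|_{H^2}^2$. This follows from Leibniz's rule for the differential part and from Schur's test for the integral part. For a small fixed $\gamma$ we obtain

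$$\|me^{-t\mathcal L_0}f\|_{L^2}\le e^{-ct}\|mf\|_{L^2}.$$

The norm $\|mf\|_{L^2}$ is controlled by the supremum in the lemma.

For $t\le1$, the operator $e^{-t(1+\nabla^2)^2}$ is bounded on the weighted $L^\infty$ space, and it maps the weighted $L^2$ space into it with norm $Ct^{-1/4}$. The rest of $\mathcal L_0$ is bounded on the weighted $L^2$ space. Duhamel's formula on $[\max(t-1,0),t]$ gives the pointwise bound. ∎

*The remainder.* Fix $(r_0,t)$ and put $\bar u=u(r_0,t)$. Since $\|\nabla u\|+\|u_t\|\le C\eta$, for $s\le t$ we have

$$|u(r,s)-\bar u|\le C\eta\,(|r-r_0|+t-s).$$

The kernel of the integral part of $\mathcal L_u$ is Lipschitz in $u(r)$ and $u(r')$, with a constant that decays rapidly in $|r-r'|$. Therefore

$$|(\mathcal L_u-\mathcal L_{\bar u})w|(r,s)\le C\eta\,(1+t-s)(1+|r-r_0|)\,\|w(s)\| .$$

Apply Duhamel's formula with the frozen operator $\mathcal L_{\bar u}$, and use Lemma 2 and Eq. (14):

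$$|w(r_0,t)|\le C\delta e^{-ct}+C\eta^2\int_0^te^{-c(t-s)}\frac{1+t-s}{(1+s)^{11/8}}\,ds\le C(\delta+\eta^2)\tau^{-11/8}. \tag{15}$$

*The displacement.* On band limited functions,

$$\|\partial^\alpha e^{-t\lambda(D)}f\|\le C\tau^{-[\alpha]/4}\|f\| .$$

To see this, insert a smooth cutoff and substitute $\xi=(\sigma'\tau^{-1/2},q'\tau^{-1/4})$. By Eq. (10) and Proposition 1, the rescaled symbols form a bounded set of Schwartz functions.

The same argument applies to $e^{-t\lambda(D)+c\tau\Lambda}\chi(D)$ for small $c$. Factoring out $e^{-c\tau\Lambda}$ gives

$$\|\partial^\alpha e^{-t\lambda(D)}u(0)\|\le C\tau^{-[\alpha]/4}\|u_0\|_Z\qquad(\alpha\ne0).$$

It remains to bound $\int_0^t\partial^\alpha e^{-(t-s)\lambda(D)}[\chi(D)N-\Pi_uw]\,ds$ for $1\le[\alpha]\le6$. By Eq. (15), the term with $w$ is at most

$$C(\delta+\eta^2)\int_0^t(1+t-s)^{-[\alpha]/4}(1+s)^{-11/8}ds\le C(\delta+\eta^2)\tau^{-\min([\alpha]/4,\;11/8)} .$$

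For $s<t/2$, the term with $N$ is treated as in Lemma 1, using the divergence form (9). It contributes $C\eta^2\tau^{-[\alpha]/4}$. For $s>t/2$ and $[\alpha]=1$, the bound $\|N\|\le C\eta^2\tau^{-1}$ suffices.

For $s>t/2$ and $[\alpha]\ge2$, move either $\partial_x$ or $\partial_y^2$ from the kernel onto $N$. No factor in $\partial_xN$ or $\partial_y^2N$ has weight above 5, so both are $O(\eta^2\tau^{-3/2})$. The contribution is at most

$$C\eta^2\tau^{-3/2}\int_{t/2}^t(1+t-s)^{-([\alpha]-2)/4}ds .$$

This is $O(\eta^2\tau^{-[\alpha]/4})$ for $[\alpha]\le5$. For $[\alpha]=6$ it is $O(\eta^2\tau^{-3/2}\log(1+\tau))$, and hence $O(\eta^2\tau^{-11/8})$.

Thus $\eta\le C(\delta+\eta^2)$. For small $\delta$, continuity gives $\eta\le C\delta$ for all time. Since $\psi-p(x-u)=V_2+V_4+V_6+w$, part (a) follows.

*The limit.* The displacement obeys $u_t=-\Lambda u+N(u)+R$, where

$$R=(\Lambda-\lambda(D))u-(1-\chi(D))N(u)-\Pi_uw,\qquad\|R\|\le C\delta\tau^{-11/8}.$$

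Define

$$g=u(0)-u_0+\int_0^\infty R\,ds, \tag{16}$$

and let $U$ be the solution of Lemma 1 with datum $u_0+g$. Then $u-U=\ell+\mathcal N(u)-\mathcal N(U)$, with

$$\ell=\int_0^{t/2}\big(e^{-(t-s)\Lambda}-e^{-t\Lambda}\big)R\,ds+\int_{t/2}^te^{-(t-s)\Lambda}R\,ds-e^{-t\Lambda}\int_{t/2}^\infty R\,ds .$$

The difference of semigroups gains a factor $s/t$. It follows that $\|\partial^\alpha\ell\|\le C\delta\,t^{-[\alpha]/4}\tau^{-3/8}$ for $0\le[\alpha]\le3$.

On any finite time interval $|u-U|_\beta$ is finite, and Eq. (11) gives $|u-U|_\beta\le C\delta+C_\beta\delta\,|u-U|_\beta$. For small $\delta$ we conclude that $|u-U|_\beta\le C\delta$, uniformly in the interval. Applying Eq. (11) again, with exponents $\beta$ and $0$, gives $\|u-U\|\le C\delta\tau^{-\beta}$. This proves (b). ∎

## V. Dynamic Scaling

Since Eq. (8) is scale invariant, scaling laws follow from Theorem 1 whenever the correction $g$ is invisible at large distances. We begin with deterministic data.

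**Theorem 2.** *In Theorem 1, suppose that $u_0$ is bounded and that $u_0(L^2x,Ly)\to u_*(x,y)$ almost everywhere as $L\to\infty$. Suppose also that $\nabla u_0$ and $w_0$ tend to zero as $\min(|x|,|y|)\to\infty$. Then the solution of Eq. (8) with datum $u_*$ has the form $W(x/t^{1/2},y/t^{1/4})$, and*

$$\psi(r,t)-p\big(x-W(x/t^{1/2},y/t^{1/4})\big)\to0\qquad(t\to\infty),$$

*uniformly for bounded $(x/t^{1/2},y/t^{1/4})$.*

*Proof.* The datum $u_*$ is scale invariant, so its solution is self-similar by uniqueness.

Consider the bounded uniformly continuous functions that vanish as $\min(|x|,|y|)\to\infty$. They form a closed ideal, which is preserved by convolution with integrable kernels. Every term in system (13) contains $w$ or a derivative of $u$. Hence $\nabla u$, $w$ and $R$ stay in this ideal, and by Eq. (16) so does $g$.

Therefore $(u_0+g)(L^2x,Ly)\to u_*$ boundedly almost everywhere. By Lemma 1(b), $U(L^2x,Ly,L^4)\to W(x,y)$. The convergence is locally uniform because the gradients are bounded. Set $L=t^{1/4}$ and use Theorem 1(b). ∎

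As an example, take a jog in the rolls, $u_0=\delta\tanh y$. Then $W$ depends only on $Y=y/t^{1/4}$ and solves

$$-\tfrac14YW'=\tfrac B2(W'^3)'-KW'''' .$$

It lies within $O(\delta^2)$ of the linear profile that joins $-\delta$ to $\delta$, so it is not constant. The jog therefore spreads as $t^{1/4}$ forever. Moreover, $W$ does not solve the linearized equation, since $(W'^3)'=0$ would force a bounded $W$ to be constant. The error of the linear theory does not decay.

We next consider a statistically homogeneous pattern that is curved on every scale. Let $f$ be a nonzero stationary random field with mean zero and $|f|\le1$. Assume that its spectrum lies in a fixed compact set that excludes the origin, and that its covariance tends to zero at infinity. An example is a plane wave with uniform phase and a wavevector that is smoothly distributed in an annulus.

Take independent copies $f_j$, $j\in\mathbb Z$. Independently of these, take $\omega$ uniform on $[0,1)$ and $\vartheta$ uniform over one period of $p$. Put $L_j=2^{j+\omega}$ and

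$$u_0=\vartheta+\delta\sum_{j\ge0}\big[f_j(x/L_j^2,y/L_j)-f_j(0)\big],\qquad u_*=u_0+\delta\sum_{j<0}f_j(x/L_j^2,y/L_j). \tag{17}$$

The second sum converges as a distribution. For $1\le[\alpha]\le3$, the $j$th term contributes at most $C\delta\min(t^{1/4}/L_j,\,L_j^4/t)$ to $t^{[\alpha]/4}\|\partial^\alpha e^{-t\Lambda}u_*\|$. Hence $\|u_0\|_Z$, $\|u_*\|_Z$ and $\|\nabla u_0\|$ are all $O(\delta)$. Modulo constants, the law of $u_*$ is invariant under translations and under $(x,y)\mapsto(L^2x,Ly)$.

Let $W$ now denote the solution of Eq. (8) with datum $u_*$, evaluated at $t=1$. Since $W$ has stationary increments, Bochner's theorem defines probability measures $\nu_n$ by

$$c_n(r)\equiv\mathbb E\,e^{-ink_0[W(r)-W(0)]}=\int e^{iQ\cdot r}\,\nu_n(dQ).$$

The solution $\psi$ of Eq. (1) with datum $p(x-u_0)$ is a stationary field at each time. Its structure factor is the measure $S_t$ defined by $\mathbb E\,\psi(r,t)\psi(0,t)=\int e^{i\mathbf k\cdot r}S_t(d\mathbf k)$.

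**Theorem 3.** *For small $\delta>0$, the following limits hold as $t\to\infty$, against continuous test functions of compact support.*

*(a) In the variables $Q=\big(t^{1/2}(k_x-nk_0),\,t^{1/4}k_y\big)$, the measure $S_t$ converges to $\frac14a_{|n|}^2\nu_n$.*

*(b) In the variable $t^{1/2}(|\mathbf k|-k_0)$, it converges to $\frac12a_1^2$ times the law of $Q_x+Q_y^2/2k_0$ under $\nu_1$.*

*The measure $\nu_1$ has no atoms, and under $\nu_1$*

$$\operatorname{Var}Q_y=k_0^2\operatorname{Var}W_y,\qquad\operatorname{Var}\Big(Q_x+\frac{Q_y^2}{2k_0}\Big)=k_0^2\operatorname{Var}\big(W_x-\tfrac12W_y^2\big)+\tfrac14\mathbb E\,W_{yy}^2. \tag{18}$$

*Both variances are finite and positive.*

*Proof.* The construction of Section IV commutes with translations of the pattern and with adding a period to $u_0$. Therefore $g$ is a bounded stationary field.

Write $g^L(r)=g(L^2x,Ly)$. For $\alpha\ne0$, the mean square of $\partial^\alpha e^{-t\Lambda}g^L$ is the integral of

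$$(L^2\sigma)^{2\alpha_1}(Lq)^{2\alpha_2}\,e^{-2tL^4(B\sigma^2+Kq^4)}$$

against the spectral measure of $g$. It tends to zero as $L\to\infty$, by dominated convergence. The terms $j<0$ of $u_*$ also vanish after rescaling, by the bound that follows Eq. (17). Lemma 1(b) and the scale invariance of $u_*$ now give

$$U(t^{1/2}X,t^{1/4}Y,t)-U(0,t)\to W(X,Y)-W(0)\quad\text{in law}. \tag{19}$$

By stationarity, $\mathbb E\,\psi(r,t)\psi(0,t)$ is unchanged if both points are translated in $x$ and averaged over one period. Over that distance $U$ changes by $O(t^{-1/2})$. Theorem 1(b) and Eq. (19) therefore yield

$$\mathbb E\,\psi(r,t)\psi(0,t)=\sum_n\tfrac14a_{|n|}^2\,e^{ink_0x}\,c_n(x/t^{1/2},y/t^{1/4})+o(1). \tag{20}$$

The error is uniform on bounded sets of the scaled variables, because the scaled gradients of $U$ are bounded.

Multiply Eq. (20) by $e^{-ink_0x}$ and pass to the scaled variables. The other harmonics tend to zero as distributions, and taking Fourier transforms gives (a). At $r=0$, Eq. (20) shows that these limits exhaust the total mass of $S_t$. Only the peaks $n=\pm1$ can therefore contribute near $|\mathbf k|=k_0$, and they contribute equally. Near the peak $n=1$,

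$$t^{1/2}(|\mathbf k|-k_0)=Q_x+Q_y^2/2k_0+o(1),$$

which gives (b).

The measure $\nu_1$ is the spectral measure of $\Psi=e^{-ik_0W}$. Equation (18) follows from

$$-i\partial_y\Psi=-k_0W_y\Psi,\qquad\Big(-i\partial_x-\frac{\partial_y^2}{2k_0}\Big)\Psi=\Big[-k_0\big(W_x-\tfrac12W_y^2\big)+\tfrac i2W_{yy}\Big]\Psi .$$

Write $W=e^{-\Lambda}u_*+h$. By Lemma 1, the stationary field $h$ is $O(\delta^2)$, as are $h_y$ and $h_{yy}$. The first two $y$ derivatives of $e^{-\Lambda}u_*$ have variances proportional to $\delta^2$. These are nonzero because the covariance of $f$ decays along the $y$ axis. The variances (18) are therefore positive for small $\delta$.

To exclude atoms it suffices to show that $c_1(r)\to0$ as $|r|\to\infty$. Let $h_l$ be the conditional expectation of $h$ given $\omega$ and the $f_j$ with $j\le l$. The quantity $e_l=\mathbb E|h(r)-h_l(r)|$ does not depend on $r$, and it tends to zero by martingale convergence. Let $\delta\,z_j(r)$ be the increment, between $0$ and $r$, of the $j$th term of $e^{-\Lambda}u_*$. Independence gives

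$$|c_1(r)|\le2k_0e_l+\mathbb E\prod_{j>l}\Big|\mathbb E\big[e^{-ik_0\delta z_j(r)}\,\big|\,\omega\big]\Big| .$$

Now $z_j(r)=f_j(x/L_j^2,y/L_j)-f_j(0)+O(L_j^{-4})$. This is bounded, and its variance is at least $\mathbb Ef^2$ when $l$ is large and $(x/L_j^2,y/L_j)$ is far from the origin. Each such factor is at most $1-c\delta^2$, and their number diverges with $|r|$. Let $|r|\to\infty$ and then $l\to\infty$. ∎

## VI. Discussion and Summary

For $0<\epsilon\le1/4$, weakly distorted rolls on the infinite plane follow Eq. (8) uniformly in space and for all time. In this setting the picture of Ref. [1] changes in three ways.

First, the exponent $1/4$ for the straightening of rolls is the true asymptotic exponent. The coefficient $b_1$ vanishes at the energy minimizing wavenumber, and Theorems 1 and 2 show that the nonlinear terms do not generate a crossover to $1/2$.

Second, those nonlinear terms are as important at late times as the linear ones. They leave the exponents unchanged but alter the scaling functions.

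Third, the curvature exponent need not be the exponent in Eq. (2). For the quasi-ordered states (17), Theorem 3 establishes Eq. (2) as a limit of measures with $\zeta=1/2$. The exponent $1/4$ appears in the angular width of the peak, which the circular average removes.

These results assume zero noise and a distortion that is small on each length scale, which excludes defects. They do not determine the exponents after a quench from a disordered state, where Ref. [1] measured $1/4$ with noise and $1/5$ without it. They do show that curvature relaxation at the rate $t^{-1/4}$ does not by itself imply $\zeta=1/4$. This is consistent with the numerical evidence that defects control the quench [2,3].
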